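\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\supp}{supp}

\title{Real Zeros of Wronskians of Orthogonal Polynomials\\ for an Arbitrary Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Wronskians of orthogonal polynomials whose degrees are labeled by a partition, for an arbitrary positive measure on the real line. Our main result is that such a Wronskian has no real zeros if every positive part occurs an even number of times. This proves a conjecture of Dur\'an, P\'erez and Varona, and we also prove its counterpart for Casorati determinants. Both statements follow from a rule of Descartes type for orthogonal expansions with gaps. The same rule bounds the multiplicity of the real zeros for every partition. It also leads to the exact number of real zeros when just one part has odd multiplicity.
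\end{abstract}

\section{Introduction}

The study of Wronskians of orthogonal polynomials goes back to Karlin and Szeg\H{o} \cite{KS}. They considered polynomials of consecutive degrees $n,n+1,\dots,n+r-1$, orthogonal with respect to an arbitrary positive measure. If $r$ is even, then the Wronskian has no real zeros. If $r$ is odd, then it has exactly $n$ real zeros, which are simple and interlace with those of the next Wronskian. They proved similar theorems for Casorati determinants of discrete orthogonal polynomials.

Wronskians with gaps between the degrees are needed in the theory of exceptional orthogonal polynomials, where the absence of real zeros makes the weight function regular \cite{Duran,GGM}. For the classical families, their real zeros can be studied by means of the second order differential equation. Krein \cite{Krein} and Adler \cite{Adler} showed that a Wronskian of eigenfunctions of a Schr\"odinger operator is free of zeros precisely when the set $F$ of indices satisfies
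\begin{gather}\label{eq:KA}
\prod_{n\in F}(m-n)\geq 0\qquad\text{for all integers } m\geq 0.
\end{gather}
Garc\'{\i}a-Ferrero and G\'omez-Ullate \cite{GG} counted the zeros for all other sets $F$, under a non-degeneracy assumption; see also \cite{Grosu} for the Hermite case.

General orthogonal polynomials satisfy no such differential equation. Nevertheless, on the basis of computer experiments, Dur\'an, P\'erez and Varona \cite{DPV} conjectured that \eqref{eq:KA} rules out real zeros of the Wronskian for \emph{every} positive measure. They made an analogous conjecture for Casorati determinants and discrete measures. To our knowledge both have remained open, apart from special measures and special sets $F$ such as those in \cite{KS}.

In this paper we prove both conjectures, see Theorems~\ref{thm:Wronskian} and~\ref{thm:Casorati}. We deduce them from Theorem~\ref{thm:rule}, which bounds the number of zeros of a linear combination of the polynomials with degrees in an arbitrary set $F$. We also extend the counting and interlacing theorems of Karlin and Szeg\H{o} to degrees with gaps, see Corollaries~\ref{cor:zeros} and~\ref{cor:discrete}.

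One step of our proof resembles the method of Bonneux and Stevens \cite{BS} for Wronskian Hermite polynomials. They allow arbitrary index sequences in a determinant and apply the three term recurrence relation to one index at a time. Terms with colliding indices vanish, and what remains is a recurrence on partitions. For a general measure, this step gives a recurrence with positive coefficients on Young's lattice, and hence a flow that diminishes the number of sign changes of a vector. We run this flow on the whole time axis, with one jump that is supported on $F$. Condition \eqref{eq:KA} limits the number of sign changes that the jump can create.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the results. In Section~\ref{sec:notes} we discuss special cases, sharpness and the origin of the ingredients. Sections~\ref{sec:rule}--\ref{sec:cor} contain the proofs, and two elementary lemmas are proven in the appendix.

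\section{Preliminaries}\label{sec:prelim}

\subsection{Orthogonal polynomials}

Throughout, $\mu$ is a positive measure on $\mathbb R$ with finite moments and infinite support. Its orthonormal polynomials $p_n$, taken with positive leading coefficients, satisfy
\begin{gather}\label{eq:three}
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},
\end{gather}
with $b_n\in\mathbb R$, $a_0=0$ and $a_n>0$ for $n\geq1$. By Favard's theorem, all such coefficients come from a measure. A measure with exactly $N$ atoms has orthonormal polynomials $p_0,\dots,p_{N-1}$, and then \eqref{eq:three} holds at the atoms if we put $a_N=0$.

We use the following form of Tchakaloff's theorem \cite{BT}.

\begin{Lemma}\label{lem:quadrature}
For every $M$ there is a positive measure $\nu$ with finite support contained in $\supp\mu$, whose moments of order at most $2M$ are those of $\mu$.
\end{Lemma}

Such a measure $\nu$ has at least $M+1$ atoms, and it has the same polynomials $p_0,\dots,p_M$ as $\mu$.

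\subsection{Degree sets and partitions}

Let $F=\{n_1<\dots<n_r\}$ be a set of non-negative integers. It corresponds to the partition $\lambda$ with parts $n_i-i+1$, where parts equal to zero are allowed. A \emph{block} of $F$ is a maximal run of consecutive integers in $F$, and a \emph{hole} is a non-negative integer outside $F$.

\begin{Definition}
We write $o(F)$ for the number of blocks of $F$ that have odd length and do not contain $0$. The set $F$ is \emph{admissible} if $o(F)=0$.
\end{Definition}

Thus $o(F)$ is the number of distinct positive parts of $\lambda$ with odd multiplicity. The set $F$ is admissible if and only if every hole is smaller than an even number of elements of $F$, which is \eqref{eq:KA}. For example, $\{0,3,4,8,9\}$ is admissible, whereas $o(\{0,3,4,6,9\})=2$.

\subsection{Wronskian and Casorati determinants}

We put
\begin{gather*}
W_F=\Wr[p_{n_1},\dots,p_{n_r}],\qquad C_F(x)=\det\big(p_{n_i}(x+l-1)\big)_{i,l=1}^r,
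\end{gather*}
and $W_\varnothing=C_\varnothing=1$. Both are polynomials of degree $|\lambda|=\sum_i n_i-\binom r2$ with positive leading coefficient.

\subsection{Sign changes}

Vectors in $\mathbb R^N$ are indexed by $0,\dots,N-1$. A \emph{filling} of $v\in\mathbb R^N$ is a vector $\sigma\in\{\pm1\}^N$ with $\sigma_nv_n\geq0$ for all $n$. We denote by $S^-(v)$ and $S^+(v)$ the smallest and the largest number of sign changes of a filling of $v$. We need the variation diminishing property \cite{GK}, \cite[Chapter~3]{Pinkus}.

\begin{Lemma}\label{lem:VD}
If all minors of the $N\times N$ matrix $T$ are positive, then $S^+(Tv)\leq S^-(v)$ for every non-zero $v\in\mathbb R^N$.
\end{Lemma}

\section{Main results}\label{sec:main}

The proofs of all statements in this section are given in Sections~\ref{sec:rule}--\ref{sec:cor}. We always write $F=\{n_1<\dots<n_r\}$.

\subsection{New results}

\begin{Theorem}[rule for expansions with gaps]\label{thm:rule}
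Let $f=\sum_{n\in F}c_np_n$ be non-zero, with real coefficients. Let $I$ be an interval, possibly a single point, and suppose that $f$ vanishes on $I\cap\supp\mu$. Then $f$ has at most
\begin{gather*}
r+o(F)-1
\end{gather*}
zeros in $I$, counted with multiplicity. In particular, no real zero of $f$ has a larger multiplicity.
\end{Theorem}

The bound involves neither the measure nor the size of the degrees. Applied to a single point, it settles the conjecture on Wronskians.

\begin{Theorem}[Wronskians]\label{thm:Wronskian}
Every real zero of $W_F$ has multiplicity at most $o(F)(o(F)+1)/2$. Moreover, the following are equivalent:
\begin{enumerate}
\item[$1.$] the set $F$ is admissible,
\item[$2.$] for every measure $\mu$ we have $W_F(x)>0$ for all $x\in\mathbb R$.
\end{enumerate}
\end{Theorem}

The next result contains the conjecture on Casorati determinants. The points need not be equally spaced, and they need not belong to the support.

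\begin{Theorem}[Casorati determinants]\label{thm:Casorati}
Let $F$ be admissible. Let $x_1<\dots<x_r$ be real numbers such that none of the open intervals $(x_l,x_{l+1})$ meets $\supp\mu$. Then
\begin{gather*}
\det\big(p_{n_i}(x_l)\big)_{i,l=1}^r>0.
\end{gather*}
In particular, if $\supp\mu=\{0,1,2,\dots\}$, then $C_F(j)>0$ for all integers $j\geq0$.
\end{Theorem}

Admissibility is also necessary for the last statement, as Dur\'an \cite{Duran} showed with the Charlier polynomials.

\subsection{Corollaries on the number of zeros}

In both corollaries $F$ is an admissible set, possibly empty, with holes $m_0<m_1<m_2<\cdots$.

\begin{Corollary}\label{cor:zeros}
The polynomial $W_{F\cup\{m_h\}}$ has exactly $h$ real zeros. They are simple, and they strictly interlace with the real zeros of $W_{F\cup\{m_{h+1}\}}$.
\end{Corollary}

Every set with exactly one odd block away from $0$ is of the form $F\cup\{m_h\}$: remove the largest element of that block. Hence, if $h$ is the only positive part of a partition with odd multiplicity, then its Wronskian has exactly $h$ real zeros, whatever the measure.

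\begin{Corollary}\label{cor:discrete}
Suppose that $\supp\mu=\{0,1,2,\dots\}$. Let $U_h$ be the piecewise linear function on $[0,\infty)$ with $U_h(j)=C_{F\cup\{m_h\}}(j)$ at the integers. Then $U_h$ has exactly $h$ zeros and changes sign at each of them. The zeros of $U_h$ and $U_{h+1}$ strictly interlace.
\end{Corollary}

\section{Notes and remarks}\label{sec:notes}

\subsection{Special cases and sharpness}

If the degrees are consecutive, then the Young diagram is a rectangle and we are in the setting of Karlin and Szeg\H{o}. The first admissible sets with two blocks away from $0$ are $\{n,n+1,m,m+1\}$ with $1\leq n\leq m-3$. Corollary~\ref{cor:zeros} also covers the augmented Wronskians $\Wr[p_k,p_n,\dots,p_{n+2l-1}]$ with $k<n$, which have exactly $k$ real zeros for every measure.

For the staircase partition we have $F=\{1,3,\dots,2r-1\}$ and $o(F)=r$. If $\mu$ is symmetric, then the polynomials $p_n$ with $n\in F$ span the odd polynomials of degree less than $2r$. So we can take $f=x^{2r-1}$, and $W_F$ is a multiple of $x^{r(r+1)/2}$. Hence the bounds in Theorems~\ref{thm:rule} and~\ref{thm:Wronskian} are attained for every value of $o(F)$.

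\subsection{More than one odd block}

For eigenfunctions of a Schr\"odinger operator, the generic number of zeros found in \cite{GG} is $\lambda_1-\lambda_2+\lambda_3-\cdots$, with the parts in decreasing order. Our results show that this formula holds for every measure if $o(F)\leq1$. Beyond that it can fail in both directions. In the examples we use the monic polynomials, given by $P_{n+1}=(x-b_n)P_n-a_n^2P_{n-1}$.

\begin{Example}
Let $F=\{1,3\}$, so $\lambda=(2,1)$. Take $b_0=0$, $b_2=1$ and $a_1^2=\frac12$. Then
\begin{gather*}
\Wr[P_1,P_3]=2x^3-(b_1+1)x^2-\tfrac12.
\end{gather*}
This has one real zero for $b_1=-1$ and three for $b_1=-4$.
\end{Example}

\begin{Example}
Let $F=\{1,3,5\}$, so $\lambda=(3,2,1)$. Take $(b_0,\dots,b_4)=(0,-12,6,0,-4)$ and $a_1^2=\varepsilon$, and first put $a_2=a_3=a_4=0$. Then $P_1=x$, $P_3=(x-6)(x^2+12x-\varepsilon)$ and $P_5=x(x+4)P_3$, and
\begin{gather*}
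\Wr[P_1,P_3,P_5]=x^4\big(16x^2+132x+360\big)\\
\qquad{}+\varepsilon\big(3456+1728x-720x^2-136x^3\big)+\varepsilon^2(36x-24).
\end{gather*}
The quadratic factor has no real zeros, so the Wronskian is positive on $\mathbb R$ for small $\varepsilon>0$. It stays positive for sufficiently small $a_2,a_3,a_4>0$, because its leading coefficient does not change.
\end{Example}

The second example shows that a non-admissible set can give a positive Wronskian for a particular measure. So the words ``for every measure'' cannot be dropped from Theorem~\ref{thm:Wronskian}. We do not determine which numbers of real zeros occur when $o(F)\geq2$.

\subsection{Origin of the ingredients}

The positivity in Lemma~\ref{lem:TP} is classical \cite{GK,KM}. We derive it by an index-by-index argument similar to the one used in \cite[Section~5]{BS}. The loss of sign changes along tridiagonal flows in Lemma~\ref{lem:drop} is a discrete form of Sturm's theorem, due to Schwarz \cite{Schwarz} and Smillie \cite{Smillie}. Lemma~\ref{lem:Laguerre} is Laguerre's version of Descartes' rule \cite[Part~V]{PS}. Blocks of even length play a similar role in the theorem of Atkinson and Sharma on Birkhoff interpolation \cite{AS}. The new step is Proposition~\ref{prop:finite}, which joins these tools through a two-sided solution with a jump on $F$.

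\section{Proof of Theorem \ref{thm:rule}: the rule for expansions with gaps}\label{sec:rule}

We first work with a measure $\nu=\sum_{j=1}^N\nu_j\delta_{t_j}$, where $t_1<\dots<t_N$ and all $\nu_j>0$. Let $p_0,\dots,p_{N-1}$ be its orthonormal polynomials, and let $J$ be the $N\times N$ tridiagonal matrix with $J_{nn}=b_n$ and $J_{n-1,n}=J_{n,n-1}=a_n$. The vectors
\begin{gather*}
\pi_j=\big(p_0(t_j),\dots,p_{N-1}(t_j)\big)^T
\end{gather*}
satisfy $J\pi_j=t_j\pi_j$. We also have
\begin{gather}\label{eq:eigen}
S^-(\pi_j)=S^+(\pi_j)=N-j.
\end{gather}
Indeed, $p_0,\dots,p_{N-1}$ is a Sturm sequence, and the zeros of $p_{N-1}$ strictly interlace with the atoms \cite[Section~3.3]{Szego}. So the first and last entries of $\pi_j$ are non-zero, every zero entry has neighbours of opposite signs, and the number of sign changes is the number of zeros of $p_{N-1}$ to the right of $t_j$.

\begin{Lemma}\label{lem:TP}
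For $s>0$, all minors of $e^{sJ}$ are positive.
\end{Lemma}

\begin{proof}
Fix $g$ columns of $e^{sJ}$, in increasing order. For any sequence $k=(k_1,\dots,k_g)$ of row indices, let $\Phi[k]$ be the determinant formed by these rows and columns. Put $\Phi[k]=0$ if an index lies outside $\{0,\dots,N-1\}$. Differentiating one row at a time gives
\begin{gather*}
\frac{d}{ds}\Phi[k]=\sum_{i=1}^g\big(a_{k_i}\Phi[k-e_i]+b_{k_i}\Phi[k]+a_{k_i+1}\Phi[k+e_i]\big),
\end{gather*}
where $e_i$ is the $i$th unit vector.

Let $k$ be increasing, so that it corresponds to a partition $\lambda$ inside the $g\times(N-g)$ rectangle. If $k\pm e_i$ has a repeated or forbidden index, then its term vanishes. Otherwise $k\pm e_i$ is again increasing, and it corresponds to $\lambda$ with one box added or removed. Hence
\begin{gather*}
\frac{d}{ds}\Phi_\lambda=\sum_\rho A_{\lambda\rho}\Phi_\rho,
\end{gather*}
where $A_{\lambda\rho}>0$ if $\lambda$ and $\rho$ differ by one box, and $A_{\lambda\rho}=0$ for all other $\rho\neq\lambda$.

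It follows that the matrix of all $g\times g$ minors of $e^{sJ}$ is $e^{sA}$. For large $c$ the matrix $A+c$ is non-negative. It is also irreducible, since every partition is joined to the empty one by removing boxes. So $e^{sA}=e^{-sc}e^{s(A+c)}$ has positive entries.
\end{proof}

\begin{Lemma}\label{lem:drop}
Let $V$ be a non-zero solution of $V'=JV$. If the last entry of $V$ vanishes at $z$ distinct points of $(s_1,s_2]$, then
\begin{gather*}
S^-(V(s_2))\leq S^-(V(s_1))-z.
\end{gather*}
\end{Lemma}

\begin{proof}
For $s<s'$, Lemmas~\ref{lem:VD} and~\ref{lem:TP} give
\begin{gather*}
S^-(V(s'))\leq S^+(V(s'))\leq S^-(V(s)).
\end{gather*}
If the last entry of $V(s')$ is zero, then the first inequality is strict, because the last sign of a filling can be chosen freely. Now apply this to the successive zeros.
\end{proof}

We need two more lemmas, whose proofs are in the appendix. The first one is where the blocks of $F$ enter.

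\begin{Lemma}\label{lem:jump}
Let $F\subset\{0,\dots,N-2\}$ have $r$ elements, and suppose that $u,v\in\mathbb R^N$ agree outside $F$. Then $S^-(u)\leq S^-(v)+r+o(F)$.
\end{Lemma}

\begin{Lemma}\label{lem:Laguerre}
Let $m$ be a continuous function on $\mathbb R$, not identically zero, such that
\begin{gather*}
L(x)=\int_{\mathbb R}m(s)e^{-sx}\,ds
\end{gather*}
converges absolutely on $(\alpha,\beta)$. Suppose that $\mathbb R$ can be divided into $z+1$ intervals, on each of which $m\geq0$ or $m\leq0$. Then $L$ has at most $z$ zeros in $(\alpha,\beta)$, counted with multiplicity.
\end{Lemma}

We can now prove the rule for measures with finite support.

\begin{Proposition}\label{prop:finite}
Let $F\subset\{0,\dots,N-2\}$, and let $f=\sum_{n\in F}c_np_n$ be non-zero. Suppose that $f$ vanishes at all atoms of $\nu$ in $(\alpha,\beta)$. Then $f$ has at most $r+o(F)-1$ zeros in $(\alpha,\beta)$, counted with multiplicity.
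\end{Proposition}

\begin{proof}
Let $t_{l+1},\dots,t_{l+k}$ be the atoms in $(\alpha,\beta)$, where $k\geq0$ and $l$ is the number of atoms in $(-\infty,\alpha]$. Define two solutions of $V'=JV$ by
\begin{gather*}
V^+(s)=\sum_{j\leq l}\nu_jf(t_j)e^{st_j}\pi_j,\qquad V^-(s)=-\sum_{j>l+k}\nu_jf(t_j)e^{st_j}\pi_j.
\end{gather*}
Since $f$ vanishes at the remaining atoms, orthonormality gives
\begin{gather}\label{eq:jump}
V^+(0)-V^-(0)=\sum_{j=1}^N\nu_jf(t_j)\pi_j=(c_0,\dots,c_{N-1})^T,
\end{gather}
where $c_n=0$ for $n\notin F$. Let $m(s)$ be the last entry of $V^+(s)$ for $s\geq0$, and the last entry of $V^-(s)$ for $s\leq0$. Because $c_{N-1}=0$, this defines a continuous function.

\smallskip
{\bf The transform of $m$.} Put $\omega(x)=\prod_j(x-t_j)$. The two vectors $(\nu_jp_{N-1}(t_j))_j$ and $(1/\omega'(t_j))_j$ are non-zero, and both annihilate the values at the atoms of every polynomial of degree at most $N-2$. Hence the first is $\gamma$ times the second, for some $\gamma\neq0$.

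For $\alpha<x<\beta$ the integral below converges absolutely. Integrating over the two half-lines and using Lagrange interpolation, we get
\begin{gather}\label{eq:Laplace}
\int_{\mathbb R}m(s)e^{-sx}\,ds=\sum_{j\leq l\text{ or }j>l+k}\frac{\nu_jp_{N-1}(t_j)f(t_j)}{x-t_j}=\gamma\,\frac{f(x)}{\omega(x)}.
\end{gather}
In particular, $m$ is not identically zero. If $f$ has $Z$ zeros in $(\alpha,\beta)$, then $f/\omega$ has $Z-k$ zeros there. By Lemma~\ref{lem:Laguerre}, it therefore suffices to divide $\mathbb R$ into $z+1$ intervals on which $m$ does not change sign, with
\begin{gather}\label{eq:goal}
z\leq r+o(F)-1-k.
\end{gather}

\smallskip
{\bf The behaviour for large times.} By \eqref{eq:eigen}, the function $S^-$ is equal to $N-j$ in a neighbourhood of every non-zero multiple of $\pi_j$. If $V^+$ is non-zero, then for large $T$ a single term with $j\leq l$ dominates $V^+(T)$. Hence
\begin{gather}\label{eq:plus}
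S^-(V^+(T))\geq N-l.
\end{gather}
In the same way, if $V^-$ is non-zero, then for large $T$
\begin{gather}\label{eq:minus}
S^-(V^-(-T))\leq N-l-k-1.
\end{gather}

\smallskip
{\bf The case where $V^+$ and $V^-$ are both non-zero.} Suppose that $m$ vanishes at $z$ distinct points, and take $T$ so large that they lie in $(-T,T]$. We apply Lemma~\ref{lem:drop} to $V^-$ on $(-T,0]$ and to $V^+$ on $(0,T]$. At $s=0$ we apply Lemma~\ref{lem:jump}, which is allowed by \eqref{eq:jump}. Together these give
\begin{gather*}
S^-(V^+(T))\leq S^-(V^-(-T))+r+o(F)-z.
\end{gather*}
By \eqref{eq:plus} and \eqref{eq:minus}, the number $z$ satisfies \eqref{eq:goal}. So $m$ has finitely many zeros, and they give the required division of $\mathbb R$.

\smallskip
{\bf The case where one of them is zero.} They are not both zero, by \eqref{eq:jump}. The reflection $x\mapsto-x$ preserves the statement of the proposition and interchanges the two possibilities. So we may assume that $V^-=0$.

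Then $m=0$ on $(-\infty,0]$. Moreover, $V^+(0)$ has at most $r$ non-zero entries, so $S^-(V^+(0))\leq r-1$. By Lemma~\ref{lem:drop} and \eqref{eq:plus}, the number $z$ of zeros of $m$ in $(0,\infty)$ satisfies
\begin{gather*}
z\leq r-1-(N-l)\leq r-1-k.
\end{gather*}
These zeros again give a division that satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
We may assume that $f$ has a zero in $I$. Let $I_0\subset I$ be the smallest closed interval that contains all zeros of $f$ in $I$. Take $\nu$ as in Lemma~\ref{lem:quadrature} with $M=n_r+1$. Then $\nu$ has $N\geq n_r+2$ atoms and the same polynomials $p_n$, $n\in F$, as $\mu$. Also $f$ vanishes at its atoms in $I_0$. Choose an open interval $(\alpha,\beta)\supset I_0$ that contains no further atoms of $\nu$, and apply Proposition~\ref{prop:finite}.
\end{proof}

\section{Proof of Theorem \ref{thm:Wronskian}: Wronskians}

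\begin{proof}[Proof of Theorem \ref{thm:Wronskian}]
Fix $x_0\in\mathbb R$ and write $o=o(F)$. Let $k_1<\dots<k_r$ be the orders of vanishing at $x_0$ that occur in the real span of $p_{n_1},\dots,p_{n_r}$. The numbers $d_i=k_i-i+1$ are non-negative and weakly increasing, and $W_F$ vanishes at $x_0$ to order $d_1+\dots+d_r$.

Let $0\leq j\leq\min\{o,r-1\}$. Choose $j$ of the odd blocks that do not contain $0$, and remove the largest element of each. The resulting set $F_j$ has $r-j$ elements, and $o(F_j)=o-j$.

The elements of the span that vanish at $x_0$ to order at least $k_{r-j}$ form a space of dimension $j+1$. So this space contains a non-zero $f$ whose coefficients at the $j$ removed degrees are zero. Theorem~\ref{thm:rule}, applied to $F_j$, gives $k_{r-j}\leq(r-j)+(o-j)-1$, that is,
\begin{gather*}
d_{r-j}\leq o-j.
\end{gather*}
If $o<r$, then in particular $d_{r-o}=0$, and hence $d_i=0$ for all $i\leq r-o$. In all cases $d_1+\dots+d_r\leq o(o+1)/2$.

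If $F$ is admissible, then $W_F$ has no real zeros by what we just proved. Since its leading coefficient is positive, it is positive on $\mathbb R$. Conversely, by Adler's theorem \cite{Adler} (see also \cite{GGM}), the Wronskian of the Hermite polynomials with degrees in $F$ has a real zero whenever $F$ is not admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:Casorati}: Casorati determinants}

Proposition~\ref{prop:finite} shows that the determinant is non-zero. We find its sign by contracting the points to a single one.

\begin{proof}[Proof of Theorem \ref{thm:Casorati}]
Take $\nu$ as in Lemma~\ref{lem:quadrature} with $M=n_r+r$. For $0\leq\theta\leq1$ put
\begin{gather*}
\varphi_\theta(t)=
\begin{cases}
t,& t\leq x_1,\\
x_1+\theta(t-x_1),& x_1\leq t\leq x_r,\\
t-(1-\theta)(x_r-x_1),& t\geq x_r.
\end{cases}
\end{gather*}
Let $\nu^\theta$ be the image of $\nu$ under $\varphi_\theta$. The measure $\nu$ has at least $n_r+r+1$ atoms, and at most $r$ of them lie in $[x_1,x_r]$. So every $\nu^\theta$ has at least $n_r+2$ atoms. Its orthonormal polynomials $p_n^\theta$ with $n\leq n_r$ therefore depend continuously on $\theta\in[0,1]$. For $\theta>0$ put $y_l=\varphi_\theta(x_l)$ and
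\begin{gather*}
D(\theta)=\frac{\det\big(p^\theta_{n_i}(y_l)\big)_{i,l=1}^r}{\prod_{l<l'}(y_{l'}-y_l)}.
\end{gather*}

If $D(\theta)=0$, then some non-zero combination $f$ of the $p_{n_i}^\theta$ vanishes at $y_1,\dots,y_r$. These points include all atoms of $\nu^\theta$ in a slightly larger open interval than $(y_1,y_r)$. Since $o(F)=0$, this contradicts Proposition~\ref{prop:finite}. So $D$ has constant sign on $(0,1]$.

As $\theta\to0$, we have
\begin{gather*}
D(\theta)\to\frac{\Wr[p^0_{n_1},\dots,p^0_{n_r}](x_1)}{0!\,1!\cdots(r-1)!}.
\end{gather*}
By Favard's theorem, $p_0^0,\dots,p_{n_r}^0$ are also orthonormal for a measure with infinite support. So the limit is positive by Theorem~\ref{thm:Wronskian}. Hence $D(1)>0$.
\end{proof}

\section{Proof of Corollaries \ref{cor:zeros} and \ref{cor:discrete}: the number of zeros}\label{sec:cor}

Let $F$ be admissible. The integers strictly between $m_h$ and $m_{h+1}$ form a block of even length, or the empty set. Hence $m_{h+1}-m_h$ is odd, and the set
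\begin{gather*}
G_h=F\cup\{m_h,m_{h+1}\}
\end{gather*}
is admissible. The set $F\cup\{m_0\}$ is admissible too, since only the block at $0$ grows. Finally, every hole is smaller than an even number of elements of $F$. So the determinants below keep their sign when the indices $m_h$ and $m_{h+1}$ are moved to the last positions.

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
Write $u_h=W_{F\cup\{m_h\}}$. Jacobi's identity for Wronskians and Theorem~\ref{thm:Wronskian} give
\begin{gather}\label{eq:Jacobi}
u_hu_{h+1}'-u_h'u_{h+1}=W_FW_{G_h}>0\qquad\text{on }\mathbb R.
\end{gather}
So the real zeros of $u_h$ are simple, and $u_{h+1}$ does not vanish at them. The ratio $u_{h+1}/u_h$ is strictly increasing between its poles. It tends to $+\infty$ on the left of each pole and to $-\infty$ on the right. The difference of the degrees is odd, so the ratio is negative near $-\infty$ and positive near $+\infty$.

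Thus $u_{h+1}$ has exactly one zero in each of the intervals into which the real zeros of $u_h$ divide the line. As $u_0$ has no real zeros, the result follows by induction on $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
On each interval $(j,j+1)$, the Desnanot--Jacobi identity and Theorem~\ref{thm:Casorati} give
\begin{align*}
U_hU_{h+1}'-U_h'U_{h+1}&=U_h(j)U_{h+1}(j+1)-U_h(j+1)U_{h+1}(j)\\
&=C_F(j+1)C_{G_h}(j)>0.
\end{align*}
This takes the place of \eqref{eq:Jacobi}. It also holds for the one-sided derivatives at the integers, so $U_h$ changes sign at each of its positive zeros. We have $U_0>0$ by Theorem~\ref{thm:Casorati}, and $U_h(j)>0$ for large $j$ because the leading coefficients are positive. The previous argument therefore applies once we know that $U_h(0)$ and $U_{h+1}(0)$ have opposite signs.

Since $m_{h+1}-m_h$ is odd, it suffices to show that $(-1)^{|\lambda|}C_G(0)>0$ for every set $G$, where $\lambda$ is the partition of $G$. Let $g=|G|$. Apply Lemma~\ref{lem:quadrature} with $M=\max G$ to the restriction of $\mu$ to $\{g,g+1,\dots\}$, and add back the atoms $0,\dots,g-1$. Then reflect in the origin. We obtain a measure with $N$ atoms, whose largest $g$ atoms are $-g+1,\dots,0$ and whose orthonormal polynomials of degree $n\leq M$ are $(-1)^np_n(-x)$.

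For this measure, the $g\times g$ minors of $(\pi_{N-g+1},\dots,\pi_N)$ form an eigenvector of the matrix of $g\times g$ minors of $e^J$, for its largest eigenvalue. By Lemma~\ref{lem:TP} and Perron's theorem, they are non-zero and all have the same sign. The minor with rows $0,\dots,g-1$ is a positive multiple of a Vandermonde determinant, so this sign is positive. The minor with rows $G$ equals $(-1)^{|\lambda|}C_G(0)$, which completes the proof.
\end{proof}

\appendix

\section{Lemmas on sign changes}

\subsection{Proof of Lemma \ref{lem:jump}}

\begin{proof}
Let $\tau$ be a filling of $v$ with $S^-(v)$ sign changes. Since $u$ and $v$ agree outside $F$, there is a filling $\sigma$ of $u$ that agrees with $\tau$ outside $F$. We compare the sign changes of $\sigma$ and $\tau$ on the pairs $(n,n+1)$ that meet a given block. No pair meets two blocks, and on pairs that meet no block the two fillings agree.

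A block of length $\ell$ that contains $0$ meets $\ell$ pairs, so it adds at most $\ell$ sign changes.

Any other block of length $\ell$ meets $\ell+1$ pairs. It has a neighbour on each side at which $\sigma$ and $\tau$ agree, and these two signs determine the parity of the number of sign changes between them. So the block adds an even number of sign changes, which is at most $\ell+1$. This is at most $\ell$ when $\ell$ is even.

Summing over the blocks gives $S^-(u)\leq S^-(v)+r+o(F)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Laguerre}}

\begin{proof}
We use induction on $z$. If $z=0$, then $L$ has no zeros. Let $z\geq1$, and assign to each interval a sign $\epsilon$ such that $\epsilon m\geq0$ there. If two neighbouring intervals have the same sign, then we merge them and apply the induction hypothesis.

Otherwise, let $s_0$ be one of the division points. The function $(s_0-s)m(s)$ satisfies the hypothesis with $z$ intervals, and its transform is $e^{-s_0x}\big(e^{s_0x}L(x)\big)'$. So $\big(e^{s_0x}L(x)\big)'$ has at most $z-1$ zeros in $(\alpha,\beta)$. By Rolle's theorem, $L$ has at most $z$.
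\end{proof}

\end{document}
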